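\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{que}[thm]{Question}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\coker}{coker}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\Vtw}{V_{\mathrm{tw}}}

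\title{Abelian Integrals and Mirrors of\\ Log del Pezzo Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Let $X$ be a del Pezzo surface with quotient singularities and no Du Val points; every deformation family of log del Pezzo surfaces contains such an $X$. We prove that the regularised quantum connection of $X$ is the Gauss--Manin connection of an abelian scheme, whose dimension is one more than the number of twisted sectors of age $<1$. Hence the regularised quantum period of $X$ is a period of a pencil of curves, and $X$ has a Landau--Ginzburg mirror of the correct dimension. Corti and Gugiatti found such pencils for the $I$-functions of the Johnson--Koll\'ar series. Our theorem requires no anticanonical divisor, no toric degeneration and no equations for $X$. The proof shows that the connection is rigid.
\end{abstract}

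\tableofcontents

\section{Introduction}

The results come first, followed by a discussion of earlier work and of the proof, and by some open problems.

\subsection{Results}

A \emph{log del Pezzo surface} is a complex projective surface $X$ with quotient singularities, cyclic or not, and with $-K_X$ ample. Let $\cX$ be its canonical stack, that is, the smooth orbifold with coarse space $X$ that agrees with $X$ over the smooth locus. Let $\phi_1,\dots,\phi_{g-1}$ be the twisted sectors of $\cX$ of age $<1$; this defines the integer $g\geq 1$. Write $t=\sum t_i\phi_i$. The \emph{regularised quantum period} of $X$ \cite{ACC,OP} is
\begin{equation}\label{eq:G}
\widehat G_X(\alpha)=1+\sum_{d\geq 2}d!\,\alpha^d\sum_{\beta,m}\frac{q^\beta}{m!}\,
\bigl\langle t,\dots,t,\pt\cdot\psi^{d-2}\bigr\rangle^{\cX}_{0,m+1,\beta}.
\end{equation}
Its coefficients are polynomials in the parameters $(q,t)\in B=(\CC^\times)^{\rho}\times\AA^{g-1}$, where $\rho$ is the Picard rank.

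Corti and Gugiatti \cite{CG} showed that the regularised $I$-function of the Johnson--Koll\'ar surface $X_{8k+4}\subset\PP(2,2k+1,2k+1,4k+1)$ is a period of a pencil of curves, although $|-K_X|=\emptyset$. Their discovery raises the following question.

\begin{que}
Is $\widehat G_X$ a period of a pencil of curves for every family of log del Pezzo surfaces?
\end{que}

The answer is yes, and it comes from a statement about the whole quantum connection. Let $U$ be quantum multiplication by the Euler field and put
\[
\Delta=\{\det(\lambda-U)=0\}\subset B\times\AA^1_\lambda,\qquad \cU=(B\times\AA^1)\setminus\Delta .
\]
The Laplace transform of the quantum connection is an extension of a trivial connection on $\cU$ by a symplectic connection $(\cV,\nabla)$ of rank $2g$, which we call the \emph{regularised quantum connection}. Section~\ref{sec:connection} gives the formula. The classes $1,\phi_1,\dots,\phi_{g-1}$ span a Lagrangian subbundle $F\subset\cV$.

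\begin{thm}[Main Theorem]\label{thm:main}
Let $X$ be a log del Pezzo surface without Du Val points.
\begin{enumerate}[(A)]
\item There is an abelian scheme $\pi\colon\cA\to\cU$ of relative dimension $g$, unique up to isogeny, such that $(\cV,\nabla)$ is the Gauss--Manin connection on $R^1\pi_*\CC\otimes\oo_\cU$ and $F=\pi_*\Omega^1_{\cA/\cU}$.
\item The local system $\VV=\cV^\nabla$ is irreducible, and it is cohomologically rigid as an $\mathrm{Sp}_{2g}$-local system. Its monodromy around each component of $\Delta$ is a transvection.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:LG}
For every $(q,t)\in B$ there are a smooth surface $Y$, a morphism $w\colon Y\to\CC^\times$ that is smooth and projective over a dense open set, a relative holomorphic $1$-form $\Omega$, and a flat family of cycles $\gamma_\alpha\in H_1(Y_\alpha,\QQ)$ for $0<|\alpha|\ll1$, such that
\[
\widehat G_X(\alpha)=\int_{\gamma_\alpha}\Omega_\alpha .
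\]
\end{cor}

Thus $(Y,w,\Omega,\gamma)$ is a two-dimensional Landau--Ginzburg model in the sense of \cite{CG}, and its period is the Gromov--Witten series itself.

\begin{rem}
Log del Pezzo surfaces have no local-to-global obstructions to deformation \cite[Proposition~3.1]{HP}. So Du Val points can be smoothed while all other singularities are kept, and the Theorem applies to every $\QQ$-Gorenstein deformation family.

It applies directly to all quasismooth wellformed anticanonical weighted complete intersections, whose stabilisers act faithfully on $K_X$. These include the $22$ sporadic Johnson--Koll\'ar surfaces. The surface $X_{8k+4}$ has one point $\frac1{4k+1}(1,1)$ and four points $\frac1{2k+1}(1,k)$, so $g=1+2k+4k$. Counting only the sectors that come from the ambient space gives $1+2k+k$, the genus found in \cite{CG}.
\end{rem}

\subsection{Context and outline of the proof}

Regularised quantum differential equations of Fano varieties are expected to be Picard--Fuchs equations; see for instance \cite{Gol}. Toric orbifolds are covered by the mirror theorem of \cite{CCIT}. For surfaces with a toric degeneration, Conjecture~B of \cite{ACC} predicts a Laurent polynomial mirror, and \cite{OP} gives evidence for surfaces with $\frac13(1,1)$ points. Intrinsic mirror symmetry \cite{Joh} and the homological mirror symmetry of \cite{Sime} start from an anticanonical divisor. For $|-K_X|=\emptyset$, the closest earlier results that we know are \cite{CG} and the study of a sporadic Johnson--Koll\'ar surface in \cite{CGRV}. Both start from a hypergeometric function, whose geometric origin is known in advance. For a general $X$ no formula for $\widehat G_X$ is available.

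Our proof computes no Gromov--Witten invariant of $X$. Its core is Theorem~\ref{thm:unique}, which characterises $\VV$ among the local systems on $\cU$ by the existence of a single section with fast decay at $\lambda=\infty$. The reason is that the Chen--Ruan ring has almost no deformations of weight $\leq-2$ (Lemma~\ref{lem:T1}).

We use this characterisation three times. It identifies $\VV$ with the variation of Hodge structure that the Simpson--Mochizuki correspondence attaches to the Higgs bundle $F\oplus\cV/F$. It kills half of the deformations of $\VV$, and Hodge symmetry kills the rest. Finally, it identifies $\VV$ with all its Galois conjugates. Integrality then follows from rigidity, by a case of Simpson's conjecture \cite{Sim92} due to Esnault--Groechenig \cite{EG} and Klevdal--Patrikis \cite{KP}.

We also need generic semisimplicity of the quantum cohomology. For smooth surfaces this is due to Bayer \cite{Bay}; see \cite{GS} for blow-ups of orbifolds at smooth points. We deduce it from the smooth case using a master space and a shift operator, two tools that we take from Iritani's work on blow-ups \cite{Iri23}.

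\subsection{Further questions}

The proof gives no equations, and the curves of Corollary~\ref{cor:LG} may have genus greater than $g$. When is $\cA$ isogenous to a family of Jacobians, or of Pryms? Is its monodromy given by the Euler form on $K(\cX)$, as Dubrovin's conjecture predicts? The crepant resolution conjecture suggests that part (A) also holds for stacks with Du Val points; we do not prove this.

\subsection{Structure of the paper}

Section~\ref{sec:qc} sets up the connection and Section~\ref{sec:unique} characterises it. Section~\ref{sec:proof} proves the main Theorem and its Corollary. The Appendix, which is independent of Sections~\ref{sec:connection}--\ref{sec:proof}, proves semisimplicity.

\section{Log del Pezzo surfaces and their quantum cohomology}\label{sec:qc}

From now on $X$ has no Du Val points. We use orbifold Gromov--Witten theory as in \cite{AGV,CR}.

\subsection{The Chen--Ruan ring}

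Let $H=H^*_{\mathrm{CR}}(\cX,\CC)$, graded by half the real degree. We write $|x|$ for the degree of $x$, and $H_a$, $H_{<a}$, $H_{\leq a}$ for the evident subspaces. The pairing $\langle\,,\rangle$ makes $H_a$ dual to $H_{2-a}$, so $n=\dim H=2g+\dim H_1$. Put
\[
N^1=H^2(X,\CC),\qquad \kappa=-K_X,\qquad \Vtw=\langle\phi_1,\dots,\phi_{g-1}\rangle,\qquad V=N^1\oplus\Vtw .
\]

Let $(X,p)\cong\CC^2/G$ be a singular point, where $G\subset U(2)$ acts freely away from $0$. An element $h\neq1$ has eigenvalues $e^{2\pi ix},e^{2\pi iy}$ with \emph{exponents} $x,y\in(0,1)$, and its age is $x+y$. The class sums $[h]$ span a summand $H^{(p)}$ of $H$, which annihilates $N^1$ and the other $H^{(p')}$. In degrees $<2$ the product on $H^{(p)}$ is that of the group algebra, with every term $hh'$ deleted for which age is not additive.

\begin{lem}\label{lem:local}
\begin{enumerate}[(1)]
\item The algebra $H$ is generated by $V$.
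\item For each $p$, the minimal age on $G\setminus\{1\}$ is attained by a central element $w_p$.
\end{enumerate}
\end{lem}

\begin{proof}
As $\kappa^2\neq0$, for (1) we only need to generate each $H^{(p)}$. Since $p$ is not Du Val, all curves of its minimal resolution have log discrepancy $<1$.

If $G$ is abelian, the exponents generate a lattice over $\ZZ^2$. The exceptional curves correspond to the interior vectors in the Hilbert basis of the positive quadrant, and their log discrepancies are the ages. This gives (1), and (2) is trivial.

Now let $G$ be nonabelian, with scalar subgroup $Z$ of order $r$. Then $G/Z$ is dihedral or polyhedral. The only possible involution in $G$ is $-1$, so $r$ is even. The central curve of the minimal resolution has log discrepancy $2/r$, so $r\geq4$. Put $w_p=e^{2\pi i/r}$, which has age $2/r$.

(1) Let $h$ have exponents $x\geq y$. In the lattice of exponents of the elements diagonal in an eigenbasis of $h$, consider the cone spanned by $(1/r,1/r)$ and $(1,0)$. Its Hilbert basis lies in the triangle with these vertices and $0$. Hence $(x,y)=\sum(x_j,y_j)$, where the $(x_j,y_j)$ are exponents of diagonal elements $h_j$ of age $<1$ and $x_j\geq y_j$.

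The element $e^{-\pi i(x_j+y_j)}h_j\in SU(2)$ has spherical distance $\pi(x_j-y_j)$ from $1$. By the triangle inequality, every term of $\prod[h_j]$ has exponents with $|x'-y'|\leq x-y$. If equality holds, the nonscalar factors share the eigenline of the larger exponent, and the term is conjugate to $h$. The class $[h]$ does occur, so (1) follows by induction on $x-y$.

(2) Let $h\notin Z$. Suppose that some $\gamma\in G$ swaps its eigenlines. Then $h\gamma h\gamma^{-1}=\det h$ lies in $Z$, and $(\gamma h^l)^2=\gamma^2(\det h)^l$ with $\gamma^2\in Z$. Since $\gamma h^l$ is never an involution, $\det h$ does not generate $Z$. So $h$ has age at least $2/r$.

Otherwise, either $h$ has order $2$ in $G/Z$, or it has order $3$ there and $G/Z$ is tetrahedral. In the first case the age exceeds $|x-y|=1/2\geq 2/r$. In the second case $G$ contains the quaternion group, so it does not contain the scalar $i$, and $r\geq6$. The age then exceeds $1/3\geq2/r$.
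\end{proof}

Let $S=\Sym V$, with the grading induced from $V$, and let $J=\ker(S\to H)$.

\begin{lem}\label{lem:T1}
Assume $X\neq\PP^2$. Let $\gamma\colon J\to H$ be $S$-linear and homogeneous of degree $-e\leq-2$. If $e=2$, assume also that $\gamma(\kappa\Sym^2N^1)=0$. Then $\gamma=0$.
\end{lem}

\begin{proof}
Let $Q\in J\cap\Sym^2N^1$. If $e>2$ then $\gamma(Q)=0$ by degree. If $e=2$ then $\gamma(Q)$ is a scalar killed by $\kappa$, so again it is $0$. For $\rho\geq2$ these quadrics generate $J\cap\Sym N^1$. This settles the smooth case, so assume that $X$ is singular.

By degree, $\gamma$ kills $\Vtw\cdot N^1$ and hence the ideal it generates. Thus $\gamma(\kappa^3)$ is annihilated by $\Vtw$, so it lies in $N^1\oplus H_2$. Its degree is $3-e$, so it vanishes if $e>2$, and it vanishes by hypothesis if $e=2$. Therefore $\gamma$ kills $J\cap\Sym N^1$ for $\rho=1$ as well.

Choose a graded linear section $\sigma\colon H\to S$ that maps $H^*(X)$ into $\Sym N^1$ and each $H^{(p)}$ into $\Sym\Vtw$. For homogeneous $v\in V$ put $\gamma_v(x)=\gamma\bigl(v\sigma(x)-\sigma(vx)\bigr)$. The elements $v\sigma(x)-\sigma(vx)$ generate $J$, and we have shown that $\gamma_D=0$ for $D\in N^1$. Use the pairing to view $\gamma_v$ as an element of $H\otimes H$, of degree at most $|v|$. Computing $\gamma\bigl(vw\sigma(x)-\sigma(vwx)\bigr)$ in two ways gives
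\begin{equation}\label{eq:cocycle}
(v\otimes1-1\otimes v)\gamma_w=(w\otimes1-1\otimes w)\gamma_v .
\end{equation}

Let $v\in\Vtw$. Taking $w=\kappa$ shows that $\gamma_v\in\Vtw\otimes\Vtw$. Consider its component $\gamma_v^{pp'}$ in $H^{(p)}\otimes H^{(p')}$. By symmetry we may assume $|w_p|\leq|w_{p'}|$, and we take $w=w_p$. Then $\gamma_w^{pp'}=0$, because its degree is less than $2|w|$. So $w\otimes1-1\otimes w$ kills $\gamma_v^{pp'}$.

If $\gamma_v^{pp'}\neq0$, let $a$ be the largest degree occurring in its first factor. The corresponding part is killed by $w\otimes 1$. But $a+|w|\leq|v|<1$, and in this range multiplication by the central element $w$ is injective on $H^{(p)}$. Hence $\gamma_v=0$.
\end{proof}

\subsection{The regularised quantum connection}\label{sec:connection}

Choose a basis $D_1,\dots,D_\rho$ of $N^1$ consisting of ample Cartier divisors, such that $\kappa=\sum d_jD_j$ with all $d_j>0$. For $\PP^2$ take a line. Put $q^\beta=\prod q_j^{D_j\cdot\beta}$, $\deg q_j=d_j$ and $\deg t_i=1-|\phi_i|$. Then $B$ is open in an affine space $\overline B$ whose coordinates have positive degree.

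The quantum product $\star$ is homogeneous, hence polynomial on $\overline B$. At each point $x\star y-xy$ has degree $<|x|+|y|$, so $V$ generates $(H,\star)$. We identify $v\in V$ with a vector field $\partial_v$, by $D_j\mapsto q_j\partial/\partial q_j$ and $\phi_i\mapsto\partial/\partial t_i$. Put
\[
E=\kappa+\sum(1-|\phi_i|)\,t_i\phi_i,\qquad U=E\star,\qquad \mu(x)=(|x|-1)x .
\]

\begin{lem}\label{lem:simple}
The operator $U$ has $n$ distinct eigenvalues on a dense open set $B^\circ\subset B$.
\end{lem}

\begin{proof}
Let $y$ be coordinates on a graded complement to $\CC1\oplus V$ in $H$, and substitute $y=\varepsilon y'$ in the big quantum product. By Theorem~\ref{thm:ss} this product has $n$ distinct characters $\chi_i$. Their values are Puiseux series in $\varepsilon$ of valuation $\geq0$. The canonical coordinates $u_i$, which are the values of $\chi_i$ on the big Euler field, satisfy $\partial_au_i=\chi_i(a)$ \cite{Dub}.

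Suppose that $\chi_i$ and $\chi_j$ agree at $\varepsilon=0$ for some $i\neq j$. Let $m>0$ be the least valuation of $\chi_i(a)-\chi_j(a)$ for $a\in H$. Then $u_i-u_j$ vanishes at $\varepsilon=0$ and its $\varepsilon$-derivative has valuation $\geq m$. So $u_i-u_j$ has valuation $\geq m+1$, and so does $\chi_i(v)-\chi_j(v)=\partial_v(u_i-u_j)$ for every $v\in V$. This is impossible, because $V$ generates the algebra.

Thus the characters stay distinct on $B$. So do the differentials $du_i=\chi_i|_V$, and hence the $u_i$.
\end{proof}

Locally on $B^\circ$, let $e_i$ be the idempotents and put $\eta_i=\langle e_i,1\rangle^{1/2}\neq0$. Then $\langle x,y\rangle=\sum\eta_i^2\chi_i(x)\chi_i(y)$. A \emph{line} means $\{b\}\times\AA^1$.

Dubrovin's second structure connection \cite{Dub} is the flat connection on $H\otimes\oo_\cU$ given on constant sections by
\begin{equation}\label{eq:connection}
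\nabla_\lambda x=\mu(\lambda-U)^{-1}x,\qquad \nabla_vx=-\mu(\lambda-U)^{-1}(v\star x).
\end{equation}
We define
\[
\cV=(H_{<1}\oplus H_{>1})\otimes\oo_\cU,\qquad F=H_{<1}\otimes\oo_\cU,\qquad\omega(x,y)=\langle\mu^{-1}x,y\rangle .
\]
The subbundle $\cV$ is preserved by $\nabla$, and the quotient $H_1\otimes\oo_\cU$ is trivial. Since $\mu$ is skew-adjoint and quantum multiplication is self-adjoint, $\omega$ is a flat symplectic form on $\cV$.

Let $\mathcal E=E+\lambda\partial_\lambda$. A multiple of $\mathcal E$ generates an action of $\CC^\times$ on $\cU$. A section $s$ of a flat bundle is \emph{homogeneous of degree $d$} if $\nabla_{\mathcal E}s=ds$. Thus $x\in H_a$ has degree $a-1$ as a section. We write $T_\infty$ for the monodromy around $\lambda=\infty$.

\begin{lem}\label{lem:monodromy}
\begin{enumerate}[(1)]
\item In the constant frame, $\cV$ has logarithmic poles with nilpotent residues at the general points of $\Delta$ and of $\{q_j=0\}$. The residue $N$ along $\Delta$ has rank one, and $N1\notin F$.
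\item $T_\infty$ is quasi-unipotent. It has exactly one Jordan block with eigenvalue $1$, of size $2$.
\item $\cV$ has regular singularities and quasi-unipotent monodromy on every compactification of $\cU$.
\item For $|\lambda|\gg0$ there is a single-valued flat functional $p_\infty$ on $H\otimes\oo_\cU$ with $p_\infty(1)=\lambda^{-1}\widehat G_X(1/\lambda)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Over $B^\circ$ the connection form is $\sum_i\mu(e_i\star)\,d\log(\lambda-u_i)$. We have $\langle\mu e_i,e_i\rangle=0$ and $\omega(\mu e_i,1)=\eta_i^2$, which gives the claims about $\Delta$. On $q_j=0$ all terms with $\beta\neq0$ vanish, so $D\star=D\cup$ for $D\in N^1$. There $U$ preserves $N^1\oplus H_2$, so the residue maps into $H_2$ and kills $H_2$.

(2) As $\lambda\to\infty$, the operator $\lambda^{\mu-1}U\lambda^{-\mu}$ tends to $\kappa\cup$. So in the frame $\lambda^{-\mu}x$ the matrix of $\lambda\nabla_\lambda$ on $\cV$ tends to $\kappa^2\cup$. Finally, $\mu$ has integer eigenvalues on $\cV$ only on $H_0$ and $H_2$.

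(3) On the $\CC^\times$-orbits $\nabla$ is regular with finite monodromy. With (1), this gives regularity in codimension one on the weighted projective closure of $\overline B\times\AA^1$, which suffices \cite{Del70}. Any algebraic punctured disc in $\cU$ can be rescaled by the action so that its centre lies in $\overline B\times\AA^1$. There, quasi-unipotence in codimension one implies quasi-unipotence on all discs \cite{Kas}.

(4) The function $\langle x,\pt\rangle+\sum\frac{q^\beta}{m!}\langle x,t,\dots,t,\frac{\pt}{z-\psi}\rangle=\sum_d\Phi_d(x)z^{-d}$ solves the quantum differential equation, that is, $\partial_v\Phi_{d+1}(x)=\Phi_d(v\star x)$. Moreover $\Phi_d(x)$ has degree $|x|+d$. Hence $p_\infty(x)=\sum d!\,\Phi_d(x)\lambda^{-d-1}$ is a formal flat functional. It converges by regularity, and the string equation gives $p_\infty(1)$.
\end{proof}

On a general line, the frame $\lambda^{-\mu}x$ defines a parabolic extension of $\cV$ to $\PP^1$, in which $x\in H_a$ spans a line bundle of degree $1-a$. Let $\theta$ be the Higgs field that $\nabla$ induces on $F\oplus\cV/F=F\oplus F^\vee$.

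\begin{lem}\label{lem:stable}
On a general line the parabolic Higgs bundle $(F\oplus F^\vee,\theta)$ is stable. In particular $\VV$ is irreducible on that line.
\end{lem}

\begin{proof}
View $\theta$ as the symmetric form $\theta(x,y)=\langle(\lambda-U)^{-1}x,y\rangle$ on $F$. Its residue at $u_i$ is $\eta_i^2\chi_i(x)\chi_i(y)$. It suffices to test graded Higgs subbundles. These are $F_1\oplus F_2^\perp$, with $F_1,F_2\subset F$ and $\theta(F_1,F_2)=0$, and their degree is
\[
\deg F_1+\deg F_2-\deg F\ \leq\ \deg(F_1\cap F_2)-\deg\bigl(F/(F_1+F_2)^{\mathrm{sat}}\bigr).
\]
Every nonzero quotient of $F$ has positive degree. As there is only one parabolic point, every subbundle is a sum of line bundles.

A line subbundle of $F$ of degree $\geq0$ is spanned by $x=c\lambda\cdot1+x_0$ with $x_0\in H_{<1}$. If $\theta(x,x)=0$, then $(\lambda-U)^{-1}x$ has no poles, so it equals $c\cdot1$. Then $x_0=-cE$, which forces $c=0$ because $\kappa\neq0$. So $x=0$. Hence the isotropic bundle $F_1\cap F_2$ is zero or has negative degree.

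The displayed degree is therefore negative unless $F=F_1\oplus F_2$. In that case one summand, say $F_1$, contains the unique line bundle of degree one, which is spanned by $1$. The other summand is spanned by constant vectors $x$ with $\theta(1,x)=0$, and these are zero. So the subbundle is zero or everything.

A subconnection would give a Higgs subbundle of degree zero, so $\VV$ is irreducible.
\end{proof}

For $b\in B^\circ$ let $j$ be the inclusion of $\AA^1\setminus\{u_1,\dots,u_n\}$ in $\PP^1$. The groups $\cH_0=H^1(\PP^1,j_*\VV)$ and $\cH=H^1(\AA^1,j_*\VV)$ form local systems on $B^\circ$. By irreducibility there is an exact sequence
\begin{equation}\label{eq:res}
0\to\cH_0\to\cH\xrightarrow{\ \mathrm{res}\ }\coker(T_\infty-1)\to0,
\end{equation}
whose last term has rank one.

\begin{lem}\label{lem:H}
The class $[1\cdot d\lambda]$ has nonzero residue. The local system $\cH_0$ is constant, and $\cH$ is constant on each slice $q=\mathrm{const}$.
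\end{lem}

\begin{proof}
The residue is detected by $p_\infty$, which gives the first claim. The Euler characteristic gives $\dim\cH_0=n-2g-1=\dim H_1-1$. The connecting map $x\mapsto[\nabla_\lambda x\,d\lambda]$ on $H_1$ is flat. It lands in $\cH_0$, because the residue at $u_i$ lies in the image of $N$ and $p_\infty(\nabla_\lambda x)$ is a derivative.

An element of its kernel is the $H_1$-component of a flat polynomial section $y$ of $H\otimes\oo$ on the line. Since $\partial_\lambda y=-\mu(\lambda-U)^{-1}y$, the section $(\lambda-U)^{-1}y$ has no poles, and the leading coefficient of $y$ is an eigenvector of $-\mu$ with eigenvalue $\deg y$. So $y$ is a multiple of $(\lambda-U)1$. Hence $\cH_0\cong H_1/\CC\kappa$ is constant.

Finally, $\nabla_v1=-\nabla_\lambda v$ is exact in $\cV$ for $v\in\Vtw$, so $[1\cdot d\lambda]$ is flat on the slices.
\end{proof}

\section{A characterisation of the quantum connection}\label{sec:unique}

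In this Section $X\neq\PP^2$, and $\Bbbk$ is $\CC$ or $\CC[\epsilon]/(\epsilon^2)$. We write $O^*$ for a bound up to powers of logarithms.

\begin{dfn}
A symplectic $\Bbbk$-local system $\VV'$ of rank $2g$ on $\cU$ is \emph{admissible} if its reduction to $\CC$ is irreducible on a general line, and its local monodromies are conjugate to complex matrices of the following types: a transvection around $\Delta$, unipotent around $q_j=0$, and as in Lemma~\ref{lem:monodromy}(2) around $\lambda=\infty$.

A holomorphic section of $\cV'=\VV'\otimes\oo_\cU$ is \emph{regular} if it lies in Deligne's canonical extension at the general points of $\Delta$ and of the divisors $q_j=0$.
\end{dfn}

The monodromy of an admissible $\VV'$ along a $\CC^\times$-orbit is central, hence equal to $\pm1$.

\begin{thm}\label{thm:unique}
Let $\VV'$ be admissible, and let $s\neq0$ be a regular homogeneous section of degree $d\leq-1$. If $\Bbbk\neq\CC$, assume that $(\VV',s)$ reduces to $(\VV,1)$. Assume also:
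\begin{enumerate}
\item[$(*)$] for each homogeneous $v\in V$ with $d+|v|<0$, on a general line $\nabla_vs=\nabla_\lambda y$, where $y$ is a section of the canonical extension over $\AA^1$ and $y=O^*(\lambda^{d+|v|})$ in a flat frame.
\end{enumerate}
Then there is a symplectic isomorphism $\VV'\cong\VV\otimes\Bbbk$ that takes $s$ to a constant multiple of $1$.
\end{thm}

The pair $(\VV,1)$ satisfies the hypotheses, with $y=-v$. The proof occupies the rest of the Section.

\paragraph{The expansion at infinity}
Near the point $(q,t,\lambda)=(0,0,1)$ the boundary of $\cU$ has normal crossings, and $s$ lies in the canonical extension by Hartogs' theorem. By homogeneity, for large $\lambda$,
\begin{equation}\label{eq:expansion}
s=\lambda^d\exp\Bigl(\sum_j(\log q_j-d_j\log\lambda)N_j\Bigr)\sum_{\mathbf m}\mathbf m\,\lambda^{-\deg\mathbf m}s_{\mathbf m}.
\end{equation}
Here $\mathbf m$ runs over the monomials in $(q,t)$, the $s_{\mathbf m}$ are flat, and the $N_j$ are commuting nilpotents. In particular
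\begin{equation}\label{eq:decay}
\nabla_{v_1}\cdots\nabla_{v_m}s=O^*\bigl(\lambda^{d-m+\sum|v_j|}\bigr).
\end{equation}

If $d=-1$, the leading term of \eqref{eq:expansion} lies in the Jordan block of $T_\infty$ with eigenvalue $1$. On that block the $N_j$ are multiples of $\log T_\infty$. So the leading term is $\lambda^{-1}$ times an affine linear function of $\log q$ and $\log\lambda$, with constant coefficients.

\paragraph{The oscillatory integrals}
We use the classical relation between vanishing cycles and Stokes multipliers \cite{BJL}. Work over a small ball in $B^\circ$. Write the monodromy around $u_i$ as $x\mapsto x+\omega(x,\delta_i)\delta_i$. The $\delta_i$ span $\VV'$, and $p_i=\omega(s,\delta_i)$ is holomorphic near $\lambda=u_i$. For a direction $\vartheta$ not parallel to any $u_i-u_j$, put
\begin{equation}\label{eq:I}
I_i^\pm(z)=-\int_{u_i}^{u_i\pm e^{\sqrt{-1}\vartheta}\infty}e^{\lambda/z}p_i\,d\lambda\ \sim\ z\,e^{u_i/z}\sum_{m\geq0}(-z)^m\,\partial_\lambda^mp_i(u_i)\qquad(z\to0).
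\end{equation}

When $\vartheta$ crosses the direction of $u_j-u_i$, the Picard--Lefschetz formula adds $cI_j^+$ to $I_i^+$ and $-cI_i^-$ to $I_j^-$, where $c=\pm\omega(\delta_i,\delta_j)$. Hence the vector $I=(I_i^+)$ continues to the universal cover of $\CC^\times_z$, and $I^-$ is a constant linear transform of it. A full turn of $\vartheta$ acts on the span of the $n$ chains of integration. It acts by $T_\infty^{\pm1}$ on the quotient $\VV'$, and trivially on the kernel, which consists of compact cycles. So the generalised $1$-eigenspace of the monodromy of $I$ has rank $n-2g+2$.

Put $\hat v=z\partial_v$ for $v\in V$, and $\hat1=1$. A \emph{monomial} is a product $M=\hat v_1\cdots\hat v_m$ with homogeneous $v_j$, and $|M|=\sum|v_j|$. An \emph{operator} $P$ is a combination of monomials with coefficients in $\CC[q,t,z]$, where $\deg z=1$. At a point of $B$, setting $z=0$ and $\hat v=v$ gives its symbol $\bar P\in S$. We also write $\bar P$ for the image in $(H,\star)$.

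Split the integral \eqref{eq:I} at a large fixed value of $\lambda$. The finite part is entire in $1/z$. In the tail, a term $\lambda^a\log^l\lambda$ contributes $z^{a+1}$ times a polynomial in $\log z$, plus an entire function of $1/z$. So $PI$ has an expansion at $z=\infty$ in terms $z^a\log^lz$. Let $\ord P$ be the largest $a$ that occurs. Using \eqref{eq:decay} we get:
\begin{enumerate}[(a)]
\item $\ord1\leq0$, and $\ord(\hat vP)\leq\ord P+1$;
\item every term of $MI$ with exponent $a>|M|$ has $a\in\ZZ$ and no logarithm.
\end{enumerate}

Define
\[
K(P,P')=-z^{-2}\sum_i(PI_i^-)(-z)\,(P'I_i^+)(z).
\]
The jumps described above cancel in this sum, so $K$ is single-valued on $\CC^\times_z$. By \eqref{eq:I} it is bounded at $z=0$. Let $f\in H\otimes\Bbbk$ be the element with $\chi_i(f)=p_i(u_i)^2/\eta_i^2$. Then:
\begin{enumerate}
\item[(c)] $K(P,P')$ is a polynomial in $z$ of degree at most $\ord P+\ord P'-2$, with constant term $\langle f,\bar P\star\bar P'\rangle$.
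\end{enumerate}

\paragraph{Step 1: $d=-1$ and $f$ is a constant}
If $f=0$, then $\nabla s$ has no pole along $\Delta$. In that case $\nabla_\lambda s$ satisfies the hypotheses, with $y=\nabla_vs$. The $p_i$ are not all zero, so after finitely many such replacements $f\neq0$. We show that then $d=-1$; in particular no replacement took place.

In the situation of $(*)$, integration by parts gives $\hat vI=\int e^{\lambda/z}\omega(y,\delta_i)\,d\lambda$ in each component. The boundary terms at $u_i$ cancel, since $\nabla_vs$ and $\nabla_\lambda y$ have the same residue. Together with (a) this shows that $\ord\hat v\leq|v|$ for all $v$, and that $\ord\hat\kappa<1$ if $d<-1$. By (a) and (b),
\begin{equation}\label{eq:two}
\ord(\hat v\hat w)\leq\max(|v|+|w|,1)\qquad\text{for homogeneous }v,w\in H_{<1}.
\end{equation}

The space $H_{<2}$ is spanned by $N^1$ and the products $u\star v\star w$ with $u,v,w\in H_{<1}$ of total degree $<2$. Indeed, among four factors of total degree $<2$ there are two of total degree $<1$, and these can be merged. By (c) and \eqref{eq:two}, $K(\hat u,\hat v\hat w)=0$ for such triples, and $K(1,\hat D)=0$ for $D\in N^1$. So $f$ is orthogonal to $H_{<2}$, which means that it is a scalar function. Then $K(\hat\kappa,\hat\kappa)=f\kappa^2\neq0$, so $\ord\hat\kappa=1$ and $d=-1$.

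Let $I_0$ be the part of $I$ with exponent $0$, a polynomial in $\log z$. It is independent of $t$, because $\ord\hat v<1$ for $v\in\Vtw$. By homogeneity $\partial_\kappa I_0=-z\partial_zI_0$. The right-hand side depends only on the leading term of \eqref{eq:expansion}. Therefore
\begin{equation}\label{eq:linear}
\partial_\kappa I_0\text{ is affine linear in $\log q$ and $\log z$, with constant coefficients.}
\end{equation}
So $f\kappa^2=K(\hat\kappa,\hat\kappa)$ is a polynomial in $\log q$. It is single-valued on $B^\circ$, hence constant. Rescale $s$ and choose the signs of the $\delta_i$ so that $p_i(u_i)=\eta_i$.

\paragraph{Step 2: comparison modulo $z^2$}
At a semisimple point the quantum differential equation has formal solutions $\Psi_i\colon H\to e^{u_i/z}\oo[[z]]$ \cite{Dub,Giv}. They satisfy
\[
\hat v\,\Psi_i(x)=\Psi_i(v\star x),\qquad \sum_i\Psi_i(x)(-z)\,\Psi_i(y)(z)=\langle x,y\rangle,
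\]
and $\Psi_i(1)=e^{u_i/z}(\eta_i+O(z))$ is homogeneous of degree $-1$. Write the expansion \eqref{eq:I} as
\begin{equation}\label{eq:h}
I_i\sim z\,\Psi_i(1)\exp\Bigl(\sum_{m\geq1}z^mh_{m,i}\Bigr).
\end{equation}
The function $h_{m,i}$ is homogeneous of degree $-m$. Our aim is to show that it vanishes.

Let operators act on $H[q,t,z]$ by $\hat v=z\partial_v+v\star$, and put $K^0(P,P')=\langle(P1)(-z),(P'1)(z)\rangle$. For homogeneous $P,P'$ this has $z$-degree at most $\deg P+\deg P'-2$. Commuting $\hat v$ past the exponential in \eqref{eq:h} produces an error $O(z^2)$, and the factors $e^{\pm zh_{1,i}}$ cancel in $K$. Hence
\begin{equation}\label{eq:modz2}
K\equiv K^0\pmod{z^2}.
\end{equation}

\paragraph{Step 3: $\ord M\leq|M|$ whenever $|M|<2$}
Suppose that $\ord P\leq a$ with $a\in\ZZ$, and write the part of $PI$ with exponent $a$ as $z^ac_a(P)$. The polynomial $c_a(P)$ in $\log z$ has the same monodromy as $I$. Such polynomials form a free $\Bbbk$-module $C$ of rank $n-2g+2=\dim H_1+2$. The coefficient of $z^{a+a'-2}$ in $K(P,P')$ is, up to sign, the value of a fixed bilinear form on $c_a(P)$ and $c_{a'}(P')$.

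By Lemma~\ref{lem:local}, we can choose monomials $P_x$ whose symbols give a basis of $H_{\leq1}/H_{<1}$, each of the form $\hat D$ or $\hat v\hat w$ with $|v|+|w|=1$. We include $\hat\kappa$ among them. They have order $\leq1$ by \eqref{eq:two}. Consider
\[
c_0(1)=I_0,\qquad c_1(P_x),\qquad c_2(\hat\kappa^2).
\]
By (c), their Gram matrix is block antitriangular, with the Poincar\'e pairing on the antidiagonal. So they form a basis of $C$, and the orthogonal of $I_0$ and all $c_1(P_x)$ is $\Bbbk I_0$. No nonzero multiple of $I_0$ is free of logarithms, since $z\partial_zI_0=-c_1(\hat\kappa)$ is part of a basis.

Now use induction on the number of factors of $M$. By (a), $\ord M<3$. If $a=\ord M>|M|$, then (b) shows that $a\in\{1,2\}$ and that $c_a(M)$ has no logarithm. Its pairings with $I_0$ and $c_1(P_x)$ are the coefficient of $z^{a-2}$ in $K(1,M)$ and of $z^{a-1}$ in $K(P_x,M)$. By \eqref{eq:modz2} these can be computed from $K^0$, where they vanish by degree. Hence $c_a(M)\in\Bbbk I_0$, so $c_a(M)=0$, a contradiction.

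\paragraph{Step 4: the $h_{m,i}$ vanish}
Choose a set $\cM$ of monomials, containing $1$ and $\hat\kappa^2$, whose symbols form a basis of the Chen--Ruan ring. For $M\in\cM$ and homogeneous $v\in V$ we have
\[
\ord M\leq|M|,\qquad \ord(\hat vM)\leq|v|+|M|.
\]
If $|M|<2$ this follows from Step 3, (a) and (b). If $M=\hat\kappa^2$ it follows from (a) and $\hat v\hat\kappa^2=\hat\kappa^2\hat v$.

The elements $M1$ with $M\in\cM$ form a basis of $H[q,t,z]$. So every monomial $M'$ gives a homogeneous operator $R=M'-\sum_{M\in\cM}a_MM$ with $R1=0$. We need two cases.
\begin{enumerate}[(i)]
\item If $M'=\hat vM$ with $M\in\cM$, then $\ord R\leq\deg R$.
\item If $M'=\hat\kappa\hat D\hat D'$ with $D,D'\in N^1$, then $\ord R<3$. Indeed $\ord M'<3$ by \eqref{eq:linear}, and the $a_M$ vanish at $q=t=0$.
\end{enumerate}

Suppose that some $h_{m,i}\neq0$, and take $m\geq1$ minimal. Then $dh_{m,i}\neq0$ by homogeneity. Fix a general $b$ and let $J_b=\ker\bigl(S\to(H,\star_b)\bigr)$. This is the ideal of the $n$ reduced points $\chi_i\in V^\vee$. Define $\gamma_b\colon J_b\to H\otimes\Bbbk$ by letting $\chi_i(\gamma_b(\varphi))$ be the derivative of $\varphi$ at $\chi_i$ in the direction $dh_{m,i}\in V^\vee$. This map is $S$-linear and nonzero. Since $R\Psi_i(1)=0$, equation \eqref{eq:h} gives
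\[
K(M,R)=z^{m+1}\langle\bar M,\gamma_b(\bar R)\rangle+O(z^{m+2})\qquad(M\in\cM).
\]
By (c), $\gamma_b(\bar R)$ therefore lies in $H_{\leq\ord R-2}$.

The leading forms of the symbols in (i) generate $J$, which is the associated graded ideal of $J_b$. So $\gamma_b$ lowers the degree filtration by at least $2$. Compose it with a linear form $\Bbbk\to\CC$ that keeps it nonzero, and let $e\geq2$ be maximal such that the result lowers the filtration by $e$. The associated graded map is a nonzero $\gamma\colon J\to H$ of degree $-e$. If $e=2$, it kills $\kappa\Sym^2N^1$ by (ii). This contradicts Lemma~\ref{lem:T1}.

\paragraph{End of the proof}
By \eqref{eq:I} and \eqref{eq:h}, the Taylor series of the $p_i$ are determined by the $\Psi_i$. So they are the same as for the pair $(\VV,1)$, suitably rescaled. By irreducibility, $\delta\mapsto\omega(s,\delta)$ identifies $\VV'$ with the local system of functions generated by the germs $p_i$. This gives an isomorphism $\VV'\cong\VV\otimes\Bbbk$ that matches the $\delta_i$. It is symplectic, because $\omega(\cdot,\delta_i)$ can be read off from the monodromy. Hence it also matches the sections. \qed

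\section{Proof of the main Theorem}\label{sec:proof}

For $\PP^2$ the Theorem is classical: $\cA$ is the family of elliptic curves $x+y+q/xy=\lambda$, and $\VV$ is hypergeometric. So we assume $X\neq\PP^2$.

Recall that $\VV$ is \emph{cohomologically rigid} if $IH^1=H^1(\overline\cU,j_{!*}\mathfrak{sp}(\VV))$ vanishes, where $j\colon\cU\to\overline\cU$ is a normal crossing compactification. This group is the space of first order symplectic deformations with fixed local monodromy. The theorem of Klevdal and Patrikis \cite[Theorem~1.2]{KP} says that an irreducible, cohomologically rigid $\mathrm{Sp}_{2g}$-local system with quasi-unipotent local monodromy is defined over the ring of integers of a number field.

\paragraph{Proof of Theorem~\ref{thm:main}}
Part (B) is contained in Lemmas~\ref{lem:monodromy} and~\ref{lem:stable} and in Lemma~\ref{lem:rigid} below. So the traces of the monodromy are algebraic integers, and by Lemma~\ref{lem:galois} they lie in $\ZZ$.

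The $\QQ$-span of the monodromy group is then a central simple algebra, in which the $\ZZ$-span is an order. The algebra is split, because it contains an element of rank one. Hence $\VV$ has a $\ZZ$-lattice, and its $\QQ$-structure is unique up to a scalar. By Lemma~\ref{lem:vhs}, $F$ makes it a polarisable integral variation of weight one. Such a variation comes from an abelian scheme \cite[4.4.3]{Del71}. \qed

\paragraph{Proof of Corollary~\ref{cor:LG}}
Restrict $\cA$ to the line over $(q,t)$ and put $\alpha=1/\lambda$. The invariants of $T_\infty$ have rank one, so $p_\infty|_\VV$ is a multiple of a rational cycle. By Lemma~\ref{lem:monodromy}(4), $\widehat G_X$ is the integral over that cycle of a constant multiple of the $1$-form $\alpha^{-1}\cdot1$.

Let $Y$ be the spreading out of a smooth complete intersection curve in the generic fibre of $\cA$. By the Lefschetz theorem and Poincar\'e reducibility, $H_1(Y_\alpha,\QQ)\to H_1(\cA_\alpha,\QQ)$ is a split surjection of local systems. Lift the cycle and restrict the form. \qed

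\medskip

It remains to prove the three Lemmas. The first two use the following consequence of Theorem~\ref{thm:unique}.

\begin{lem}\label{lem:higgs}
Let $\VV'$ be admissible and let $F'\subset\cV'$ be a Lagrangian subbundle, reducing to $(\cV,F)$ if $\Bbbk\neq\CC$. Suppose that the graded symplectic Higgs bundle of $(\cV',F')$ is isomorphic to $(F\oplus F^\vee,\theta)\otimes\Bbbk$, compatibly with the canonical extensions at the general points of $\Delta$, $\{q_j=0\}$ and $\{\lambda=\infty\}$. Then $(\VV',F')\cong(\VV,F)\otimes\Bbbk$.
\end{lem}

\begin{proof}
Since $\theta(\mathcal E)=0$, both connections induce an action of $\mathcal E$ on the Higgs bundle. The difference of these actions is an endomorphism that commutes with $\theta$. It is scalar by Lemma~\ref{lem:stable} and infinitesimally symplectic, hence zero. So each homogeneous $x\in H_{<1}$ is a regular section of $F'$ of degree $|x|-1$.

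Let $v\in\Vtw$ be homogeneous. The section $\nabla_v1+\nabla_\lambda v$ of $\cV'$ lies in $F'$, because the Higgs fields agree. Its residue along $\Delta$ lies in $F'\cap\operatorname{im}N$, which is zero because $N1\notin F'$. So it is a regular section of $F'$ of degree $|v|-2<-1$, and it vanishes.

Thus $s=1$ satisfies $(*)$ with $y=-v$, and Theorem~\ref{thm:unique} applies. The isomorphism respects $F$, since $v$ is the only rational solution of $\nabla_\lambda v=-\nabla_v1$ on a general line.
\end{proof}

\paragraph{A unipotent cover}
By Lemma~\ref{lem:monodromy}(3) there is a finite \'etale Galois cover $Z\to\cU$, with group $\Gamma$, on which all local monodromies are unipotent. Choose an equivariant simple normal crossing compactification $\overline Z$ that maps to $\PP^m\times\PP^1\supset B\times\AA^1$, where $m=\dim B$. Let $\overline\cV$ be the canonical extension of $\cV$ to $\overline Z$. Its rational Chern classes vanish, because its residues are nilpotent.

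We use two results of Mochizuki \cite[Theorem~1.4, Remark~1.6, Theorem~1.7]{Moc06}. Let $L$ be ample. A reflexive $L$-stable logarithmic Higgs sheaf on $\overline Z$ satisfies the Bogomolov--Gieseker inequality. If moreover $c_1\cdot L^m=\mathrm{ch}_2\cdot L^{m-1}=0$, it is locally free and has an adapted pluriharmonic metric, unique up to a scalar.

\begin{lem}\label{lem:vhs}
$\VV$ underlies a polarised real variation of Hodge structure of weight one, with Hodge bundle $F$.
\end{lem}

\begin{proof}
Let $\overline F\subset\overline\cV$ be the saturated extension of $F$, and let $\mathcal G$ be the reflexive hull of the Higgs sheaf $\overline F\oplus\overline\cV/\overline F$. Then $c_1(\mathcal G)=0$ and $\mathrm{ch}_2(\mathcal G)$ is effective.

Let $A$ be an invariant ample class, let $A'$ be the pull-back of a hyperplane of $\PP^m$, and put $L=A+lA'$. By Lemma~\ref{lem:stable}, a nonzero $\Gamma$-invariant Higgs subsheaf of $\mathcal G$ of smaller rank has degree $\leq-1$ on the fibre class $A'^m$. Its degrees on the classes $A^iA'^{m-i}$ are bounded above, independently of the subsheaf. So for $l\gg0$ all such subsheaves have negative $L$-degree. The maximal destabilising subsheaf and the socle are invariant, so $\mathcal G$ is polystable.

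By the Bogomolov--Gieseker inequality and the Hodge index theorem, each stable summand has $\mathrm{ch}_2\cdot L^{m-1}\leq0$. The sum of these numbers is $\geq0$, so they all vanish. Hence $\mathcal G$ is a harmonic bundle.

Its flat connection does not depend on the choice of metric. So it is $\Gamma$-invariant and symplectic, and it descends to a local system $\VV'$ on $\cU$. Since $\mathcal G$ is graded, $\VV'$ is a polarised complex variation of Hodge structure with graded bundle $\mathcal G$. By \cite{Sim90}, it is irreducible on a general line, the semisimple part of each local monodromy is the action of inertia on $\mathcal G$, and the Jordan type is that of the residue of $\theta$. Thus $\VV'$ is admissible, and $(\VV',F')\cong(\VV,F)$ by Lemma~\ref{lem:higgs}.

The polarisation and $\omega$ define a real or quaternionic structure on $\VV$. It preserves the line spanned by a vanishing cycle, so it is real. It is compatible with the Hodge decomposition, which is unique up to a shift on an irreducible local system \cite[1.13]{Del87}.
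\end{proof}

\begin{lem}\label{lem:rigid}
$\VV$ is cohomologically rigid.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:vhs}, $\mathfrak g=\mathfrak{sp}(\VV)$ is a real variation of weight $0$. By \cite{Sai}, $IH^1$ is a pure real Hodge structure of weight one, equal to the lowest weight part of $H^1(Z,\mathfrak g)^\Gamma$. Its Hodge filtration is induced by that of the logarithmic de Rham complex on $\overline Z$. By Hodge symmetry it suffices to prove that $F^1IH^1=0$.

A class in $F^1IH^1$ is represented by an invariant \v Cech cocycle with components in $F^1\mathfrak g=\mathrm{Hom}(\overline\cV/\overline F,\overline F)\cap\mathfrak g$ and in $\Omega^1(\log)\otimes F^0\mathfrak g$. The first component deforms the gluing of $\overline\cV$, and the second deforms $\nabla$. Neither changes the graded Higgs bundle. The resulting local system over $\CC[\epsilon]/(\epsilon^2)$ is admissible, because the class lies in $IH^1$. By Lemma~\ref{lem:higgs} it is the trivial deformation.
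\end{proof}

\begin{lem}\label{lem:galois}
$\VV^\sigma\cong\VV$ for every automorphism $\sigma$ of $\CC$.
\end{lem}

\begin{proof}
The local system $\VV'=\VV^\sigma$ is admissible and cohomologically rigid. It has a tame pluriharmonic metric \cite{Moc07}. Rotating the Higgs field by $S^1$ gives a continuous family of symplectic local systems with the same local monodromy \cite{Sim90}. By rigidity the family is constant, so $\VV'$ is a polarised complex variation, as in \cite[\S4]{Sim92}. As in Lemma~\ref{lem:vhs} it is real, of odd weight. We normalise the weight to be one. Let $F^p$, with $p\geq1$, be its smallest nonzero Hodge bundle.

\emph{Construction of sections.} For the Hodge metric, $F^p$ is Nakano semipositive, and the metric on its canonical extension is bounded below \cite{Sch}. So a section of $F^p$ that is locally $L^2$ on $\overline B\times\AA^1$ is regular.

Ohsawa's theorem \cite{Ohs} applies to a Nakano semipositive bundle on a Stein manifold, with any plurisubharmonic weight. For every $\varepsilon>0$ it extends $L^2$ sections from a smooth hypersurface $x=c$, at the cost of the extra factor $(1+|x|^2)^{-1-\varepsilon}$ in the $L^2$ norm. Apply it to $\cU$, one coordinate at a time, starting from a point. We get a nonzero section with
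\[
\int_\cU\|s\|^2\prod_x(1+|x|^2)^{-1-\varepsilon}<\infty,
\]
where $x$ runs over the $q_j$, the $t_i$ and $\lambda$.

The variation has finite monodromy on each $\CC^\times$-orbit, so the action preserves $F^p$ and the metric. Hence each homogeneous component of $s$ satisfies the same estimate. If its degree is $d$, integration over a narrow cone gives $\int^\infty r^{2d-c\varepsilon}\,dr/r<\infty$, with $c$ a constant. The possible degrees form a discrete set, so for small $\varepsilon$ we obtain:
\begin{enumerate}[(i)]
\item $F^p$ has a nonzero regular homogeneous section of degree $\leq0$.
\end{enumerate}
We can also start from a general line, with the weight $(1+|\lambda|^2)^{-\varepsilon}$ in $\lambda$. The same argument then gives:
\begin{enumerate}
\item[(ii)] a section of the canonical extension of $F^p$ on a general line that is $O^*(\lambda^{-1})$ extends to a finite sum of regular homogeneous sections of degree $\leq-1$.
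\end{enumerate}

\emph{The Hodge level.} Suppose $p\geq2$ and take $s_1$ as in (i). In the limit mixed Hodge structure along $\Delta$, the rank one quotient by $\ker N$ has type $(1,1)$. So $Ns_1=0$, and $\nabla s_1$ has no pole along $\Delta$. Theorem~\ref{thm:unique} applies to $s=\nabla_\lambda s_1\neq0$, with $y=\nabla_vs_1$. It shows that $1\cdot d\lambda$ is exact, contrary to Lemma~\ref{lem:H}. Hence $p=1$.

\emph{Condition $(*)$.} Let $\cH_0'\subset\cH'$ be the local systems \eqref{eq:res} for $\VV'$. They are admissible variations of mixed Hodge structure \cite{Sai}, and by conjugation they have the constancy properties of Lemma~\ref{lem:H}. By \cite{Zuc}, $F^2\cH'$ is the space of forms $s\,d\lambda$ with $s$ as in (ii). On $F^2\cH'_0$ the Hodge norm is the $L^2$ norm. The target of the residue map has type $(2,2)$, so on a general line some $s_0\,d\lambda\in F^2\cH'$ has nonzero residue.

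Let $s$ be regular and homogeneous of degree $-1$. We claim that $(*)$ holds if $[s\,d\lambda]$ is flat in the $t$-directions. Indeed, for $v\in\Vtw$ we then have $\nabla_vs=\nabla_\lambda y$ on the line, and $y$ has no poles because the residues are nilpotent. At infinity $y=y_\infty+O^*(\lambda^{|v|-1})$, with $y_\infty$ flat and invariant under $T_\infty$. The function $\omega(y,s_0)$ is entire and tends to $0$, so it vanishes. Its residue at infinity is the pairing of $y_\infty$ with the residue of $s_0$. Hence $y_\infty=0$, as claimed.

\emph{Conclusion.} By the theorem of the fixed part \cite{Sch,SZ}, the Hodge filtration is constant on $\cH'_0$, and it is constant on $\cH'$ along the slices $q=\mathrm{const}$.

Suppose $F^2\cH'_0\neq0$. A flat class in it is represented by a holomorphic family of forms $s\,d\lambda$ with constant $L^2$ norm on the lines. So $s$ is locally $L^2$, hence regular, and it is homogeneous of degree $-1$. It satisfies $(*)$ and has zero residue. This contradicts Theorem~\ref{thm:unique} and Lemma~\ref{lem:H}. Thus the residue is injective on $F^2\cH'$.

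Now extend $s_0$ by (ii), and let $s$ be the component of degree $-1$. By \eqref{eq:expansion}, its residue is nonzero and independent of $t$. So $[s\,d\lambda]\in F^2\cH'$ is flat in the $t$-directions. Theorem~\ref{thm:unique} gives $\VV'\cong\VV$.
\end{proof}

\appendix
\section{Semisimplicity}

\begin{thm}\label{thm:ss}
The canonical stack $\cX$ of a projective rational surface $X$ with quotient singularities has generically semisimple big quantum cohomology.
\end{thm}

\paragraph{The plan}
A smooth $X$ is deformation equivalent to $\PP^1\times\PP^1$ or to a blow-up of $\PP^2$, and the result is in \cite{Bay}. We use induction on the number of exceptional curves of the minimal resolution. A $3$-fold with a torus action links $X$ to a partial resolution. We show that nilpotents cannot occur at only one end of it.

\subsection{The master space}

Let $(X,p)\cong\CC^2/G$ be a singular point. Choose weights $(x,y)$ that define a curve of the minimal resolution. For abelian $G$ take an interior vector of the Hilbert basis. Otherwise take $(1/r,1/r)$, where $r$ is the order of the scalar subgroup. Let $X'\to X$ extract this curve.

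Let $W$ be the canonical stack of the weighted blow-up of $X\times\PP^1$ at $(p,0)$, with weights $(x,y,1)$. The torus $T=\CC^\times$ of $\PP^1$ acts on $W$. The fixed components $\cF$ are $\cX\times\{\infty\}$, the strict transform of $X\times\{0\}$, and an isolated point $BG'$. The second is the canonical stack of $X'$, because the cone spanned by $(x,y,1)$ and $(0,0,1)$ is unimodular. Replace $T$ by a finite cover that acts trivially on each $\cF$. We orient it so that the normal bundle of $\cX$, which is trivial, has weight $-l\nu$ with $l>0$. Here $\nu$ is the equivariant parameter.

Let $Q$ be Novikov variables dual to a basis of ample Cartier classes, and let $\tau$ be coordinates for a $\CC[\nu]$-basis of $H^*_{\mathrm{CR},T}(W)$. The equivariant quantum cohomology $A$ of $W$ is a finite free algebra over the normal domain $R=\CC[\nu][[Q,\tau]]$. Put $R'=\CC(\nu)[[Q,\tau]]$, with maximal ideal $\mathfrak m$.

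\subsection{Two localisation formulae}

Both formulae are standard consequences of virtual localisation: see \cite{Giv,Bro,CCIT} for the first and \cite[\S3]{Iri17} for the second. We recall the derivations, which are the same for orbifolds. Let $L_W(\tau)$ be the fundamental solution given by two-point descendants, so that $z\partial_aL_W=L_W\circ(a\star)$. Let $L_\cF$ be the fundamental solution of the theory of $\cF$ twisted by the inverse equivariant Euler class of its normal bundle. We expand at $z=0$.

\paragraph{Restriction}
In a fixed stable map whose last marking lies on $\cF$, take the maximal connected subcurve through that marking which maps to $\cF$. It contributes a twisted invariant of $\cF$. The sum over all possible branches attached to it is one descendant insertion, the same at every node, and the unstable subcurves contribute this insertion itself. So $zL_W1|_\cF$ lies on the twisted Givental cone of $\cF$. The description of the tangent spaces to that cone \cite{Tse} gives
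\begin{equation}\label{eq:L1}
L_W(\tau)|_\cF=L_\cF(\sigma_\cF)\circ P_\cF(z).
\end{equation}
Here $\sigma_\cF\in H^*_{\mathrm{CR}}(\cF)\otimes\mathfrak m$, and $P_\cF$ is a power series in $z$ over $R'$. At $Q=0$ we have $\sigma_\cF=\tau|_\cF$, and $P_\cF$ is restriction. So $(\sigma_\cF)$ is an invertible change of variables. Differentiating \eqref{eq:L1} shows that $\bigoplus P_\cF(0)$ intertwines $a\star$ with $(\partial_a\sigma_\cF)\star$. Hence
\[
A\otimes_RR'\cong\prod_\cF A_\cF,
\]
where $A_\cF$ is the twisted quantum cohomology of $\cF$ at $\sigma_\cF$.

For $\cF=\cX$ the twist does not change the product. For the other two components, rescale the Novikov variables and the twisted sectors by suitable powers of $\nu$. The twisted product then tends to the untwisted one as $\nu\to\infty$. The untwisted product is generically semisimple: by induction for $X'$, and because for $BG'$ it is the centre of the group algebra. So these two factors $A_\cF$ are generically reduced.

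\paragraph{The shift operator}
Form the $W$-bundle $W\times_T(\CC^2\setminus0)\to\PP^1$. Its invariants in section classes, with one marking over $0$ and one over $\infty$, define an operator $\mathbb S$. It is semilinear for $\nu\mapsto\nu-z$. Its matrix entries lie in $\CC[\nu,z][[Q,\tau]]$, because it is defined by proper push-forward.

Localise with respect to $T$ and the rotation of $\PP^1$. A fixed map consists of a constant section through some $\cF$ and of trees over $0$ and $\infty$. The trees sum to the two fundamental solutions. Near $\cX$ the bundle is $\cX\times\mathrm{Tot}\,\oo_{\PP^1}(l)$. So the section contributes as it does in $\cX\times\PP^1$, divided by the weights of $H^0(\PP^1,\oo(l))$. One of these weights is absorbed by the pairing. This gives
\begin{equation}\label{eq:L2}
(L_W\circ\mathbb S)|_\cX=Q^\beta\prod_{c=1}^l(-l\nu+cz)^{-1}\,e^{-z\partial_\nu}\circ L_W|_\cX
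\end{equation}
for a monomial $Q^\beta$.

\subsection{Proof of Theorem~\ref{thm:ss}}

Let $\mathbb S_0$ be the $R$-linear endomorphism of $A$ obtained from $\mathbb S$ at $z=0$. Substitute \eqref{eq:L1} in \eqref{eq:L2} and let $z\to0$. We find that $P_\cX(0)$ intertwines $\mathbb S_0$ with multiplication by
\[
Q^\beta(-l\nu)^{-l}\exp_\star(-\partial_\nu\sigma_\cX)\in A_\cX .
\]

Suppose that the Theorem fails for $X$. Let $e$ be the idempotent of $A\otimes\operatorname{Frac}R$ that cuts out the nonreduced local factors. Its rank $k$ is positive, and it is supported on the factor $A_\cX$. The trace of $(e\star)\circ\mathbb S_0$ lies in $\operatorname{Frac}R$. It is a sum of eigenvalues of $\mathbb S_0$, so it is integral over $R$, and therefore lies in $R$.

On the other hand $\partial_\nu\sigma_\cX\equiv0$ modulo $\mathfrak m$, so this trace lies in $Q^\beta(-l\nu)^{-l}(k+\mathfrak m)$. Its coefficient of $Q^\beta$ is $k(-l\nu)^{-l}$, which is not a polynomial in $\nu$. This is a contradiction. \qed

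\end{document}
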